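\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[2]{\{#1\mid #2\}}
\newcommand{\x}{\textit{\textbf{x}}}

\begin{document}
\title[Almost-divisible factors of monoid semirings]{A short proof that almost-divisible factors of commutative monoid semirings are torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a submonoid of $\N_0^n$ and let $S$ be a factor of the monoid semiring $\N[\C]$. Korbel\'a\v{r} proved that $S$ is additively almost-divisible precisely when it is torsion. His argument is an induction over the faces of the convex cone spanned by $\C$.

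We prove his theorem in full, in about a page, without convex geometry and without induction. We pass to one residue field and use two textbook facts: subgroups of $\Z^n$ are finitely generated, and Zariski's lemma. We then deduce that the same equivalence holds for all finitely generated commutative semirings, with or without a unity.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the relation between divisibility and torsion in the additive semigroup of a commutative semiring. Its purpose is to give a simple proof of the main theorem of Korbel\'a\v{r} \cite{source}.

A \emph{semiring} is here a non-empty set with two commutative and associative operations $+$ and $\cdot$, where multiplication distributes over addition. Neither a zero nor a unity is required. A semiring whose multiplicative semigroup is a group is a \emph{parasemifield}. The additive properties mentioned below are defined in Section \ref{preliminaries}.

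The field $\Q$ does not embed into any finitely generated commutative ring. Kepka and Korbel\'a\v{r} \cite{notes} asked whether a finitely generated semiring can contain $\Q^+$, and whether it must be additively idempotent once it is additively divisible. For parasemifields that are finitely generated as semirings, additive idempotency was proved by Je\v{z}ek, Kala and Kepka \cite{jezek} in the case of two generators, and by Kala and Korbel\'a\v{r} \cite{parasemifields} in general. A multiplicative analogue of the second question was recently settled by Siejwa \cite{siejwa}. Weaker forms of additive divisibility were studied in \cite{torsion_div,div_gen}, and the first of these papers proposes the following.

\begin{conjecture}\label{conjecture}
For finitely generated commutative semirings, additive almost-divisibility is equivalent to being torsion.
\end{conjecture}

Let $\mathfrak{S}$ be the class of homomorphic images of the semirings $\N[\C]$, where $n\in\N$ and $\C$ is a submonoid of $\N_0^n$. It includes all finitely generated semirings with a unity. Theorem 5.4 of \cite{source} establishes the conjectured equivalence for every $S\in\mathfrak{S}$. It also characterizes strong almost-divisibility in $\mathfrak{S}$ and excludes certain subsemirings of $\Q^+$. All three assertions are proved below as Theorem \ref{main}.

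The difficulty is that one has to work with a monoid ring whose monoid need not be finitely generated, even when $S$ is. In \cite{source}, which contains the only earlier proof known to us, the monoid is saturated and decomposed along the relatively open faces of its cone. A downward induction on the dimension of the faces applies Gordan's lemma and a theorem on finitely generated rings at every step. Finally, the saturation is removed by means of an integral extension.

We replace all of this (Sections 3 and 4 of \cite{source}) by one observation. \emph{Modulo a maximal ideal, each monomial is zero or invertible, and the invertible ones generate a finitely generated group.} Indeed, that group is an image of a subgroup of $\Z^n$. The residue field is therefore a number field, in which the monomials produce only finitely many prime denominators (Proposition \ref{denominators}).

The passage from semirings to rings is not new. We take the subsemiring $Q_S$ and its Grothendieck ring from \cite{parasemifields,source}, and we derive parts (ii) and (iii) of Theorem \ref{main} from part (i) as in \cite{source}. On the side of rings, the closest earlier result we know is due to Gilmer \cite{gilmer}: whether the monoid ring of a cancellative monoid is a Hilbert ring depends only on the coefficient ring and the torsion-free rank of the quotient group. Our observation is in the same spirit. None of these results is used, as every step is proved here.

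Sections \ref{preliminaries}--\ref{semirings} contain the complete proof. Section \ref{consequences} is not needed for it. There we recover the corollary of \cite{source} on subrings of $\Q$ and prove Conjecture \ref{conjecture} without assuming a unity, a case left open in \cite{source}.

\section{Preliminaries}\label{preliminaries}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. An element $a$ of a commutative semigroup $A(+)$ is
\begin{itemize}
\item \emph{idempotent} if $2a=a$;
\item \emph{torsion} if $\ell a=(\ell+m)a$ for some $\ell,m\in\N$, that is, if $\N a$ is finite;
\item \emph{regular} if $a=a+b+a$ for some $b\in A$;
\item \emph{divisible} if $a\in kA$ for all $k\in\N$;
\item \emph{strongly almost-divisible} if $a\in pA$ for infinitely many primes $p$;
\item \emph{almost-divisible} if $ka$ is strongly almost-divisible for some $k\in\N$.
\end{itemize}
A semigroup has one of these properties if all its elements do. For a semiring $S$ they always refer to $S(+)$. If $S$ has a unity $1_S$ that is torsion or almost-divisible, then multiplying the defining equalities by $a\in S$ shows that all of $S$ has the same property.

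The next lemma collects the routine implications.

\begin{lemma}\label{easy}
Let $a$ be an element of a commutative semigroup $A(+)$.
\begin{enumerate}
\item[(i)] If $a$ is torsion, it is almost-divisible. If it is also regular, it is strongly almost-divisible.
\item[(ii)] Suppose that there are $\ell,m\in\N$ with $\ell c=(\ell+m)c$ for all $c\in A$. If $a$ is strongly almost-divisible, it is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
An equality $\ell c=(\ell+m)c$ implies
\begin{equation}\label{period}
jc=(j+tm)c\qquad\text{for all } j\geq\ell,\ t\in\N_0.
\end{equation}
In particular, an element $c$ with $c=(m+1)c$ is regular, since $c=c+(2m-1)c+c$. It is also strongly almost-divisible, since $c=p(qc)$ whenever $p,q\in\N$ and $pq\equiv1\pmod m$.

(i) Let $\ell a=(\ell+m)a$, where we may take $\ell\geq2$. Then $\ell a=(m+1)\ell a$, so $\ell a$ is strongly almost-divisible. If $a=a+b+a$, repeated substitution gives $a=\ell a+(\ell-1)b=(\ell+m)a+(\ell-1)b=(m+1)a$.

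(ii) Write $a=pc$ with $p\geq\ell$. Then $(m+1)a=(p+pm)c=pc=a$.
\end{proof}

For $\alpha=(a_1,\dots,a_n)\in\N_0^n$ let $\x^\alpha=x_1^{a_1}\cdots x_n^{a_n}$. Given a submonoid $\C$ of $\N_0^n$, the non-empty sums of monomials $\x^\alpha$, $\alpha\in\C$, form the semiring $\N[\C]$. Their integer and rational linear combinations form the rings $\Z[\C]\sub\Q[\C]$. For a non-empty set $P$ of primes, $\N_P$ is the semiring of positive rationals whose denominators have all their prime factors in $P$.

Besides the existence of maximal ideals and the finite generation of subgroups of $\Z^n$, the proof of Theorem \ref{main} uses only the following form of the Nullstellensatz.

\begin{lemma}[Zariski, see {\cite[Proposition 7.9]{atiyah}}]\label{zariski}
A field that is finitely generated as a $\Q$-algebra has finite dimension over $\Q$.
\end{lemma}

\section{Denominators in factors of the monoid ring $\Q[\B]$}\label{rings}

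\begin{proposition}\label{denominators}
Let $\B$ be a submonoid of $\N_0^n$ and let $I$ be a proper ideal of $\Q[\B]$. Then there is $d\in\N$ such that every rational number congruent modulo $I$ to an element of $\Z[\B]$ lies in $\Z[1/d]$.
\end{proposition}
\begin{proof}
Enlarging $I$, we may assume that $K=\Q[\B]/I$ is a field. Let $u_\alpha\in K$ be the class of $\x^\alpha$. The set $\F=\set{\alpha\in\B}{u_\alpha\neq0}$ is a submonoid of $\B$, so $\F-\F$ is a subgroup of $\Z^n$ and hence finitely generated. The map
\[
\F-\F\to K^{\times},\qquad \alpha-\beta\mapsto u_\alpha u_\beta^{-1}\quad(\alpha,\beta\in\F)
\]
is a well-defined group homomorphism, because $\alpha+\beta'=\alpha'+\beta$ implies $u_\alpha u_{\beta'}=u_{\alpha'}u_\beta$. Let $U\sub K^\times$ consist of finitely many generators of its image together with their inverses. Every non-zero $u_\alpha$ is a product of elements of $U$. Thus the image of $\Z[\B]$ in $K$ lies in the subring $\Z[U]$, and $K=\Q[U]$.

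By Lemma \ref{zariski}, $K$ has a finite basis over $\Q$. Represent each element of $K$ by the matrix of multiplication by it, and let $d$ be a common denominator of all entries of the matrices representing elements of $U$. Then every element of $\Z[U]$ is represented by a matrix over $\Z[1/d]$. A rational number $r$ is represented by $r$ times the identity matrix, so $r\in\Z[U]$ forces $r\in\Z[1/d]$.
\end{proof}

\section{Almost-divisibility forces factors of $\N[\C]$ to be torsion}\label{semirings}

\begin{theorem}[Korbel\'a\v{r} \cite{source}]\label{main}
Let $\C$ be a submonoid of $\N_0^n$ and let $\pi:\N[\C]\to S$ be a surjective homomorphism of semirings.
\begin{enumerate}
\item[(i)] $S(+)$ is almost-divisible if and only if it is torsion.
\item[(ii)] $S(+)$ is strongly almost-divisible if and only if it is regular and torsion.
\item[(iii)] If $P$ is an infinite set of primes, then no subsemiring of $S$ is isomorphic to $\N_P$.
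\end{enumerate}
\end{theorem}
\begin{proof}
The ``if'' parts of (i) and (ii) hold by Lemma \ref{easy}(i).

(i) Suppose that $S$ is almost-divisible but not torsion. Then $1_S=\pi(1)$ is not torsion. Put
\[
Q_S=\set{a\in S}{a+b=\ell\cdot1_S\text{ for some }b\in S,\ \ell\in\N}.
\]
Adding and multiplying such equalities shows that $Q_S$ is a subsemiring. It contains $1_S$ and every summand of each of its elements. Hence $\B=\set{\alpha\in\C}{\pi(\x^\alpha)\in Q_S}$ is a submonoid of $\C$, and $\pi^{-1}(Q_S)=\N[\B]$.

The differences $f-g$ with $f,g\in\N[\B]$ and $\pi(f)=\pi(g)$ form an additive group that is closed under multiplication by the monomials of $\N[\B]$. Consequently
\[
I=\Big\{\frac{f-g}{m}\ \Big|\ f,g\in\N[\B],\ \pi(f)=\pi(g),\ m\in\N\Big\}
\]
is an ideal of $\Q[\B]$. It is proper. Indeed, $1\in I$ would give $g\in\N[\B]$ and $m\in\N$ with $\pi(g)=\pi(g)+m\cdot1_S$. Adding an element $b$ with $\pi(g)+b=\ell\cdot1_S$, we would get $\ell\cdot1_S=(\ell+m)\cdot1_S$.

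Take $d$ as in Proposition \ref{denominators}. Since $1_S$ is almost-divisible, there are $k\in\N$, a prime $p\nmid kd$ and $c\in S$ with $k\cdot1_S=pc$. As a summand of $k\cdot1_S$, the element $c$ lies in $Q_S$, so $c=\pi(f)$ for some $f\in\N[\B]$. Now $\pi(k)=\pi(pf)$, and therefore
\[
\frac kp-f=\frac{k-pf}{p}\in I.
\]
Thus $k/p\in\Z[1/d]$, which contradicts $p\nmid kd$.

(ii) Let $S$ be strongly almost-divisible. By (i) it is torsion, say $\ell\cdot1_S=(\ell+m)\cdot1_S$. Then $\ell c=(\ell+m)c$ for all $c\in S$, and $S$ is regular by Lemma \ref{easy}(ii).

(iii) Suppose that $\N_P\sub S$ and let $e$ be the unity of $\N_P$. Since $e^2=e$, the map $a\mapsto ae$ is a homomorphism of $S$ onto $Se$. So $Se$ is a factor of $\N[\C]$ that has unity $e$ and contains $\N_P$. As $e\in p\N_P$ for all $p\in P$, the semiring $Se$ is almost-divisible. By (i) the element $e$ is torsion, which is false in $\N_P$.
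\end{proof}

\section{Subrings of $\Q$ and semirings without a unity}\label{consequences}

Both applications rest on a version of Theorem \ref{main}(i) for single elements.

\begin{proposition}\label{power}
If $S\in\mathfrak{S}$ and $a\in S$ is almost-divisible, then $a^r$ is torsion for some $r\in\N$.
\end{proposition}
\begin{proof}
Form the semiring $S_a$ of fractions $s/a^i$ with $s\in S$ and $i\in\N_0$, where $s/a^i=t/a^j$ means that $a^{r+j}s=a^{r+i}t$ for some $r\in\N$. This is the usual localization, whose construction needs no subtraction. If $S$ is a factor of $\N[\C]$, then $x_{n+1}\mapsto1_S/a$ makes $S_a$ a factor of $\N[\C\times\N_0]$. An equality $ka=pc$ gives $k\cdot1_{S_a}=p(c/a)$, so $S_a$ is almost-divisible. By Theorem \ref{main}(i), $\ell\cdot1_{S_a}=(\ell+m)\cdot1_{S_a}$ for some $\ell,m\in\N$. This means that $\ell a^r=(\ell+m)a^r$ for some $r\in\N$.
\end{proof}

The next statement is \cite[Corollary 4.8]{source}. Subrings are not required to have a unity.

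\begin{corollary}
Let $\C$ be a submonoid of $\N_0^n$ and let $R$ be a factor of $\Z[\C]$. Every subring $T$ of $\Q$ that embeds into $R$ is finitely generated.
\end{corollary}
\begin{proof}
Sending $x_{n+1}$ to $-1$ shows that $R$ is a factor of $\N[\C\times\N_0]$. We may assume that $T\neq0$, so that $T\cap\Z=t\Z$ with $t\in\N$. Let $u/v\in T$ be in lowest terms, with $v\in\N$. Then $u\in t\Z$, so both $t$ and $u/t$ are coprime to $v$. B\'ezout's identity gives $t/v\in\Z(u/v)+\Z t\sub T$. Hence $t/p\in T$ for every $p$ in the set $P$ of primes dividing such denominators $v$. No power of $t$ is torsion, so $P$ is finite by Proposition \ref{power}.

The subring generated by $t$ and the numbers $t/p$, $p\in P$, is all of $T$. Indeed, if $v>1$ is as above and is a product of $j$ primes, this subring contains $t^j/v$. By B\'ezout's identity for $t^{j-1}$ and $v$ it contains $t/v$, and so it contains $u/v$.
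\end{proof}

We finally remove the unity from the finitely generated case. For divisible semirings with one generator, the step from a torsion power to the whole semiring appears in \cite{notes}. So does the derivation of part (iii) below from the torsion property.

\begin{theorem}\label{nonunital}
Let $S$ be a finitely generated commutative semiring.
\begin{enumerate}
\item[(i)] $S(+)$ is almost-divisible if and only if it is torsion.
\item[(ii)] $S(+)$ is strongly almost-divisible if and only if it is regular and torsion.
\item[(iii)] $S(+)$ is divisible if and only if it is idempotent.
\end{enumerate}
\end{theorem}
\begin{proof}
The ``if'' parts follow from Lemma \ref{easy}(i) or are trivial. Let $s_1,\dots,s_n$ generate $S$, and call non-empty products of these generators monomials.

(i) Let $S$ be almost-divisible. Adjoin a unity in the standard way, by taking the formal expressions $k$, $s$ and $k+s$ with $k\in\N$ and $s\in S$. The resulting semiring contains $S$ and is a factor of $\N[\N_0^n]$. By Proposition \ref{power}, each $s_i$ has a torsion power. A product with a torsion factor is torsion, so only finitely many monomials are not torsion.

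Fix $a\in S$ and put
\[
A=\set{c\in S}{c+b=\ell a\text{ for some }b\in S,\ \ell\in\N}.
\]
This subsemigroup of $S(+)$ contains $a$ and every summand of each of its elements, so it is generated by the monomials lying in it. Let $G$ be the Grothendieck group of $A$ modulo its torsion subgroup. Torsion monomials vanish in $G$. Hence $G$ is finitely generated and torsion-free, and therefore free abelian.

Any $c\in S$ with $ka=pc$, where $k\in\N$ and $p$ is prime, lies in $A$. So the image of $a$ in $G$ is almost-divisible, and thus zero. This means that $ma+c=c$ for some $m\in\N$ and $c\in A$. Adding an element $b$ with $c+b=\ell a$ gives $(\ell+m)a=\ell a$.

(ii), (iii) In both cases $S$ is torsion by (i). By \eqref{period} we can choose $\ell,m\in\N$ with $\ell s_i=(\ell+m)s_i$ for all $i$, and then $\ell c=(\ell+m)c$ for all $c\in S$. Part (ii) follows from Lemma \ref{easy}(ii). If $S$ is divisible, write $a\in S$ as $a=\ell mc$. Then $2a=a$ by \eqref{period}.
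\end{proof}

Part (i) of Theorem \ref{nonunital} is Conjecture \ref{conjecture}, and part (iii) is conjecture (A) of \cite{notes}.

\end{document}
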